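\documentclass[11pt,oneside]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\On}{{\sf On}}
\newcommand{\Eq}{{\rm Eq}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title{The identities of ordinal exponentiation are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We solve the decision problem for the identities of ordinal arithmetic, the transfinite counterpart of Tarski's high school algebra problem.

The identities of addition, multiplication and exponentiation on the positive integers are known to be decidable. We show that on the ordinals, the identities of exponentiation {\em alone} form a $\Pi^0_1$-complete set. In particular they have no finite, or even recursive, axiomatization. This remains true if we allow only five variables, or only infinite ordinals. The reason is that every universal statement of ordinal arithmetic is equivalent to a single identity written with variables and exponentiation.

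Next, we show that an epsilon number satisfies the same identities as the class of all ordinals exactly when it is at least $\varepsilon_\omega$. Finally, we check that the identities of addition and multiplication are decidable, and prove that they become undecidable on adjoining any Veblen function or any of the higher operations of Doner and Tarski.
\end{abstract}

\section{Introduction}

Tarski asked whether every identity of the positive integers involving $1$, addition, multiplication and exponentiation follows from the rules taught in high school. Wilkie found one that does not \cite{wilkie}, and Gurevi\v c showed that no finite list of rules will do \cite{gurevic90}. Nevertheless, there is an algorithm which decides whether a given identity is valid, by results of Macintyre \cite{macintyre} and Gurevi\v c \cite{gurevic85}. If exponentiation is the only operation, things are simpler still, for Martin \cite{martin} proved that all valid identities follow from
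\begin{equation}\label{swap}
(x^y)^z=(x^z)^y.
\end{equation}

The same three operations are defined on the class $\On$ of all ordinals, where they obey fewer laws. Neither addition nor multiplication is commutative, and (\ref{swap}) fails. One may then ask the same questions again: are the valid identities decidable, and can they be axiomatized? These questions go back to Doner and Tarski \cite{DT}, whose paper on the arithmetic of ordinals is also a standard reference for the high school problem, and identities of ordinals were subsequently studied in Martin's thesis \cite{martin}. To the best of our knowledge, the decision problem has remained open whenever exponentiation is among the operations.

More is known if quantifiers are allowed. The first-order theory of ordinal addition is decidable, by work of Ehrenfeucht \cite{ehrenfeucht} and B\"uchi \cite{buchi}. That of ordinal multiplication is not, as was shown by B\`es \cite{bes}. The closest result to ours of which we are aware is due to B\`es and Choffrut \cite{BC}, who used Hilbert's tenth problem to prove that already the $\exists^\ast\forall^6$-sentences about multiplication are undecidable. However, such results say little about identities. For example, the universal theory of $\langle\On,+,\cdot\rangle$ is undecidable, while its identities, as we shall see, are decidable.

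To state our answer, let $\up$ be a symbol for exponentiation. Given a class $\mathcal C$ of ordinals and a list $\mathcal O$ of operations under which it is closed, write $\Eq(\mathcal C;\mathcal O)$ for the set of identities $s=t$ that are valid in $\mathcal C$, where $s$ and $t$ are built from variables using the operations in $\mathcal O$.

\begin{theorem}\label{main}
Let $\mathcal O$ consist of some of the operations $+,\cdot,\up$.
\begin{enumerate}
\item If $\up$ belongs to $\mathcal O$, then $\Eq(\On;\mathcal O)$ is $\Pi^0_1$-complete. Hence it is undecidable and has no recursively enumerable axiomatization.
\item Otherwise, $\Eq(\On;\mathcal O)$ is decidable.
\end{enumerate}
\end{theorem}

Our contribution is the first item.\footnote{We have not been able to consult the unpublished thesis \cite{martin}, and quote it from later accounts. The second item is included to complete the picture, with no claim of priority.} It rests on the fact that identities of ordinal exponentiation are much more expressive than they look: order, negation and disjunction, as well as sums, products and the constants $0$ and $1$, can all be encoded in them. We shall draw three further conclusions from this:
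\begin{enumerate}
\item undecidability persists when the variables range over infinite ordinals only;
\item it persists for identities in five variables;
\item the epsilon numbers $\varepsilon_0,\varepsilon_1,\ldots$ satisfy strictly fewer and fewer identities, and this sequence of theories stabilizes at $\varepsilon_\omega$.
\end{enumerate}

The source of undecidability will be the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{matiyasevich}. The general strategy of replacing quantifier-free formulas by equations is familiar from simple relation algebras and, more generally, discriminator varieties \cite{mckenzie}. In our setting it is carried out by means of absorption, the phenomenon that $\alpha+\beta=\beta$ when $\beta$ is much larger than $\alpha$.

\bigskip

{\bf Plan of the paper.} Section \ref{sec:idea} explains informally why the ordinals behave differently from the integers, and Section \ref{sec:arith} collects the ordinal arithmetic that we use.

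In Section \ref{sec:express} we translate formulas into identities. We apply the translation in Section \ref{sec:lower} to obtain undecidability. Section \ref{sec:upper} then shows that invalid identities have counterexamples below $\varepsilon_\omega$, which gives the matching upper bound.

Finally, Section \ref{sec:poly} treats addition and multiplication by themselves, and Section \ref{sec:fast} replaces exponentiation by faster operations.

\section{Finite vs.\ transfinite identities}\label{sec:idea}

Let $p$ and $q$ be polynomials with natural coefficients. It is trivial to decide whether $p=q$ holds throughout the natural numbers. On the other hand, it is undecidable whether $p\leq q$ does, since an integer polynomial $D$ has no zeros exactly when $1\leq D^2$ everywhere. So the decidability of identities over the integers depends on the fact that identities cannot be used to state inequalities.

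Over the ordinals this separation breaks down. Consider the equation
\begin{equation}\label{test}
\alpha+\beta+\beta=\beta+\alpha+\beta.
\end{equation}
It is true when $\alpha\leq\beta$, and false when $\beta$ is non-zero and is absorbed by $\alpha$. Exponentiation to an infinite base turns any difference between two ordinals into absorption. Thus, if we substitute $w^x$ for $\alpha$ and $w^y$ for $\beta$, we obtain an equation which holds for all $w$ exactly when $x\leq y$.

Two obstacles remain. The first is that we need to combine several inequalities, for instance to say that an inequality is only being asserted of finite ordinals. For this we will code a tuple of ordinals by a single one. The second is that (\ref{test}) uses addition, which we wish to avoid. Here we use the fact that one exponential turns sums into products, and a second turns products into iterated powers.

\begin{example}\label{finite}
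The equation
\[
(w^w)^{w^x}=(w^{w^x})^w
\]
holds for all $w$ if and only if $x$ is finite.
\end{example}

\begin{proof}
The two sides are $w^{w^{1+x}}$ and $w^{w^{x+1}}$. If $x$ is finite then $1+x=x+1$. Otherwise $1+x=x<x+1$, and the two sides differ for $w\geq 2$.
\end{proof}

\section{Ordinal arithmetic}\label{sec:arith}

We use the convention $0^0=1$. The following facts are standard, and may be found in \cite{sierpinski}. For all ordinals,
\[
\alpha(\beta+\gamma)=\alpha\beta+\alpha\gamma,\qquad
\alpha^{\beta+\gamma}=\alpha^\beta\alpha^\gamma,\qquad
\alpha^{\beta\gamma}=(\alpha^\beta)^\gamma.
\]
The function $\xi\mapsto\alpha+\xi$ is strictly increasing, as are $\xi\mapsto\alpha\xi$ for $\alpha\geq1$ and $\xi\mapsto\alpha^\xi$ for $\alpha\geq 2$. We have $\beta+\alpha=\alpha$ whenever $\beta\omega\leq\alpha$. The solutions of $\omega^\xi=\xi$ are the {\em epsilon numbers} $\varepsilon_0<\varepsilon_1<\ldots$, and each of them, viewed as the set of its predecessors, is closed under $+$, $\cdot$ and $\up$.

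Given $\gamma\geq 2$, each ordinal has a unique {\em normal form in base $\gamma$},
\[
\gamma^{\xi_1}\nu_1+\ldots+\gamma^{\xi_k}\nu_k,
\]
where $k\geq 0$, $\xi_1>\ldots>\xi_k$ and $0<\nu_i<\gamma$. Normal forms are compared lexicographically. For $\gamma=\omega$ we obtain the Cantor normal form. We write $c_\xi(\alpha)$ for the coefficient of $\omega^\xi$ in the Cantor normal form of $\alpha$, which is $0$ if there is no such term. If $\alpha>0$, its greatest exponent is denoted by $L\alpha$.

The operations are computed on Cantor normal forms by the following well-known rules.

\begin{lemma}\label{rules}
Let $\alpha,\beta>0$, and write $\beta=\omega\gamma+n$ with $n=c_0(\beta)$. Then,
\[
c_\xi(\alpha+\beta)=
\begin{cases}
c_\xi(\alpha)&\text{if }\xi>L\beta,\\
c_\xi(\alpha)+c_\xi(\beta)&\text{if }\xi=L\beta,\\
c_\xi(\beta)&\text{if }\xi<L\beta;
\end{cases}
\]
\[
c_\xi(\alpha\beta)=
\begin{cases}
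c_{\delta}(\beta)&\text{if }\xi=L\alpha+\delta\text{ with }\delta>0,\\
c_\xi(\alpha)\cdot n&\text{if }\xi=L\alpha,\\
c_\xi(\alpha)\cdot\min(n,1)&\text{if }\xi<L\alpha;
\end{cases}
\]
\[
\alpha^\beta=
\begin{cases}
\omega^\gamma\cdot\alpha^n&\text{if }2\leq\alpha<\omega,\\
\omega^{(L\alpha)\omega\gamma}\cdot\alpha^n&\text{if }\alpha\geq\omega.
\end{cases}
\]
\end{lemma}

We now prove the two observations on which our translation is based. The first makes precise what was said about (\ref{test}).

\begin{lemma}[Comparison]\label{compare}
Let $\alpha,\beta$ be ordinals.
\begin{enumerate}
\item If $\alpha\leq\beta$, or if both are finite, then (\ref{test}) holds.
\item If $0<\beta\omega\leq\alpha$, then (\ref{test}) fails.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is clear if $\alpha=0$ or if both ordinals are finite, so assume that $0<\alpha\leq\beta$. If $L\alpha<L\beta$, then $\alpha+\beta=\beta$ and both sides equal $\beta+\beta$. Otherwise we may write $\alpha=\omega^\xi m+\rho$ and $\beta=\omega^\xi n+\sigma$, with $0<m,n<\omega$ and $\rho,\sigma<\omega^\xi$. Both sides are then equal to $\omega^\xi(m+2n)+\sigma$.

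For the second claim, $\beta+\alpha=\alpha$, and therefore
\[
\beta+\alpha+\beta=\alpha+\beta<\alpha+\beta+\beta.\qedhere
\]
\end{proof}

\begin{lemma}[Coding]\label{coding}
Let $\gamma\geq2$ and $\delta$ be ordinals, and let $1\leq k<\omega$. The function
\[
(\alpha_1,\ldots,\alpha_k)\mapsto
\gamma^{\delta\cdot(k-1)+\alpha_1}+\gamma^{\delta\cdot(k-2)+\alpha_2}+\ldots+\gamma^{\alpha_k}
\]
is strictly increasing on the $k$-tuples of ordinals below $\delta$, ordered lexicographically.
\end{lemma}

\begin{proof}
For $i<k$ we have $\delta\cdot(k-i-1)+\alpha_{i+1}<\delta\cdot(k-i)$. So the exponents are strictly decreasing, and the sum is a normal form in base $\gamma$. If two tuples first differ in position $i$, then their normal forms first differ in the $i$-th exponent, and in the same direction.
\end{proof}

\section{Expressing formulas by identities}\label{sec:express}

\subsection{Polynomials}

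It would be very cumbersome to work directly with terms that use only exponentiation. We therefore introduce a larger class of expressions, from which we can return to such terms at the end.

\begin{definition}
An {\em exponential term} is a term built from variables using only $\up$.

A {\em monomial} is a product $t_1\cdots t_k$ of exponential terms, and a {\em polynomial} is a sum $M_1+\ldots+M_k$ of monomials. In both cases we allow $k=0$; the empty product is $1$ and the empty sum is $0$.
\end{definition}

The order of factors and summands matters, of course. Polynomials are closed under sums, and in particular $A\cdot n=A+\ldots+A$ is a polynomial whenever $A$ is one and $n<\omega$. Say that two expressions are {\em equivalent} if they take the same value under every assignment of ordinals to their variables.

\begin{lemma}\label{lift}
Let $w$ be a variable and $A$ a polynomial. Then, one can compute
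\begin{enumerate}
\item a monomial equivalent to $w^A$, and
\item an exponential term equivalent to $w^{w^A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M=t_1\cdots t_k$ is a monomial, then $w^M$ is equivalent to the exponential term
\[
(\ldots(w^{t_1})^{t_2}\ldots)^{t_k},
\]
which for $k=0$ is just $w$. If $A=M_1+\ldots+M_k$, then $w^A$ is equivalent to $w^{M_1}\cdots w^{M_k}$, and thus to a monomial. Applying the first observation to this monomial gives the second item.
\end{proof}

From now on we identify $w^A$ and $w^{w^A}$ with the expressions given by the lemma. Note that $w$ is allowed to occur in $A$.

Given polynomials $D,A_1,\ldots,A_k$, we may thus form the polynomial
\[
[A_1,\ldots,A_k]_D=w^{D\cdot(k-1)+A_1}+w^{D\cdot(k-2)+A_2}+\ldots+w^{A_k}.
\]
By the {\em bound} of a finite list of polynomials we mean their sum, followed by ${}+1$. Under any assignment, it is strictly greater than each member of the list.

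\subsection{Conditions}

\begin{definition}
A {\em condition} is a Boolean combination of formulas $A\leq B$, where $A$ and $B$ are polynomials.

Let $\theta(\vec x)$ be a condition and $w$ a variable not among $\vec x$. An equation $A=B$ between polynomials in $\vec x,w$ {\em expresses} $\theta$ if, for all ordinals $\vec\alpha$,
\begin{enumerate}
\item if $\theta(\vec\alpha)$ is true, then $A(\vec\alpha,\gamma)=B(\vec\alpha,\gamma)$ for every ordinal $\gamma$;
\item if $\theta(\vec\alpha)$ is false, then $A(\vec\alpha,\gamma)\not=B(\vec\alpha,\gamma)$ for every infinite ordinal $\gamma$.
\end{enumerate}
\end{definition}

Equations and strict inequalities between polynomials may be regarded as conditions in the obvious way. Our goal is to show that all conditions can be expressed, always with the same auxiliary variable $w$. The main step is the following.

\begin{lemma}\label{disj}
Every condition of the form
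\[
A_1\leq B_1\ \vee\ \ldots\ \vee\ A_k\leq B_k,
\]
with $k\geq1$, is expressed by an equation between polynomials.
\end{lemma}

\begin{proof}
Let $D$ be the bound of $A_1,\ldots,A_k,B_1,\ldots,B_k$, and define
\begin{align*}
F&=[A_1,\ldots,A_k]_D,\\
F_i&=[A_1,\ldots,A_{i-1},B_i,A_{i+1},\ldots,A_k]_D.
\end{align*}
By Lemma \ref{coding}, under any assignment with $w\geq2$,
\begin{equation}\label{same}
A_i\leq B_i\quad\Longleftrightarrow\quad F\leq F_i.
\end{equation}
What we have gained is that the $k$ inequalities now have the same left-hand side. Put
\[
U=w^F,\qquad V=w^{F_1}+\ldots+w^{F_k}.
\]
These are polynomials by Lemma \ref{lift}, and we claim that
\begin{equation}\label{uv}
U+V+V=V+U+V
\end{equation}
is as required. Fix values for the variables.

First assume that $A_i\leq B_i$ for some $i$. If $w\leq 1$, then every power of $w$ is $0$ or $1$, so that $U$ and $V$ are finite. If $w\geq2$, then (\ref{same}) gives $U\leq w^{F_i}\leq V$. In either case, (\ref{uv}) holds by Lemma \ref{compare}.1.

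Now assume that $A_i>B_i$ for all $i$ and that $w$ is infinite. Let $\mu$ be the greatest of the values $F_i$. By (\ref{same}), $\mu<F$, and thus
\[
0<V\cdot\omega\leq w^\mu\cdot k\cdot\omega=w^\mu\cdot\omega\leq w^{\mu+1}\leq U.
\]
By Lemma \ref{compare}.2, (\ref{uv}) fails.
\end{proof}

\begin{lemma}\label{conj}
If each of $\theta_1,\ldots,\theta_k$ is expressed by an equation between polynomials, then so is their conjunction.
\end{lemma}

\begin{proof}
Let $A_i=B_i$ express $\theta_i$, let $D$ be the bound of these $2k$ polynomials, and consider
\[
[A_1,\ldots,A_k]_D=[B_1,\ldots,B_k]_D.
\]
If every $\theta_i$ is true, then $A_i$ and $B_i$ have the same value for all $i$, whatever $w$ may be, and so the equation holds. If some $\theta_i$ is false and $w$ is infinite, then the two tuples of values are distinct, and the equation fails by Lemma \ref{coding}.
\end{proof}

\begin{theorem}\label{express}
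Given a condition $\theta(\vec x)$, one can compute exponential terms $s(\vec x,w)$ and $t(\vec x,w)$ such that $s=t$ expresses $\theta$.
\end{theorem}

\begin{proof}
Write $\theta$ in conjunctive normal form, and replace each negated inequality $\neg(A\leq B)$ by $B+1\leq A$. Lemmas \ref{disj} and \ref{conj} then provide, effectively, an equation $A=B$ between polynomials which expresses $\theta$. Since $\xi\mapsto\gamma^{\gamma^\xi}$ is injective for infinite $\gamma$, the equation
\[
w^{w^A}=w^{w^B}
\]
also expresses $\theta$. Its two sides are exponential terms by Lemma \ref{lift}.
\end{proof}

Terms such as $(x+y)^z$ are not polynomials, but we can accommodate them at the cost of more variables.

\begin{corollary}\label{universal}
Given a universal sentence $\Phi$ in the language $0,1,<,+,\cdot,\up$, one can compute an identity between exponential terms which is equivalent to $\Phi$ in $\On$ and in every epsilon number.
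\end{corollary}

\begin{proof}
Introduce a new variable for each subterm of $\Phi$ that is not a variable. Then $\Phi$ is equivalent to a sentence $\forall\vec x\,(\Delta\to\psi)$, where $\psi$ is a Boolean combination of comparisons between variables, and $\Delta$ is a conjunction of equations of the forms
\[
z=0,\qquad z=1,\qquad z=x+y,\qquad z=xy,\qquad z=x^y.
\]
The formula $\Delta\to\psi$ is a condition, so it is expressed by some identity $s=t$ as in Theorem \ref{express}. Each of the structures in question contains $\omega$, and hence satisfies $\Phi$ exactly when it satisfies $\forall\vec x\,\forall w\,(s=t)$.
\end{proof}

\section{Undecidability}\label{sec:lower}

By a {\em system} we mean a finite set of equations in unknowns $\nu_1,\ldots,\nu_n$, each of which has one of the forms
\[
\nu_i=1,\qquad \nu_i+\nu_j=\nu_k,\qquad \nu_i\nu_j=\nu_k.
\]
The theorem of Davis, Putnam, Robinson and Matiyasevich states that every recursively enumerable set is Diophantine \cite{matiyasevich}. Consequently, solvability of polynomial equations over the integers is $\Sigma^0_1$-complete, whether the unknowns range over the natural numbers or over the positive integers. By moving negative terms to the other side, adding $1$ to both sides and naming subterms, we see that solvability of systems in positive integers is $\Sigma^0_1$-complete as well.

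In view of Example \ref{finite}, we could simply let finite ordinals stand for the unknowns. We obtain a stronger result by representing them with infinite ordinals.

\begin{lemma}\label{reduction}
Given a system $\Sigma$, one can compute an identity $I_\Sigma$ between exponential terms such that
\begin{enumerate}
\item if $\Sigma$ has no solution in positive integers, then $I_\Sigma$ is valid in $\On$;
\item otherwise, $I_\Sigma$ fails for some arguments in the interval $[\omega,\omega^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use variables $e,x_1,\ldots,x_n,y_1,\ldots,y_n$. Let $\theta$ be the conjunction of $0<e$, of the conditions
\begin{equation}\label{numbers}
e<y_i,\qquad ey_i=ee+x_i,\qquad x_i+e=e+x_i
\end{equation}
for $1\leq i\leq n$, and of one more condition for each equation of $\Sigma$, according to the following table:
\[
\begin{array}{lcl}
\nu_i=1&\quad\text{becomes}\quad& x_i=e,\\
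\nu_i+\nu_j=\nu_k&\quad\text{becomes}\quad& x_i+x_j=x_k,\\
\nu_i\nu_j=\nu_k&\quad\text{becomes}\quad& x_iy_j=x_ie+x_k.
\end{array}
\]

Suppose that some ordinals satisfy $\theta$. By the first part of (\ref{numbers}), $y_i=e+\nu_i$ for an ordinal $\nu_i>0$. The second part reads $ee+e\nu_i=ee+x_i$, so that $x_i=e\nu_i$. The third then gives $e(\nu_i+1)=e(1+\nu_i)$. Hence $\nu_i+1=1+\nu_i$, and $\nu_i$ is finite. Since $x_iy_j=x_ie+e\nu_i\nu_j$, the conditions in the table amount to
\[
e\nu_i=e,\qquad e(\nu_i+\nu_j)=e\nu_k,\qquad e\nu_i\nu_j=e\nu_k,
\]
respectively. Cancelling $e$, we see that $\nu_1,\ldots,\nu_n$ solve $\Sigma$.

Conversely, if $\nu_1,\ldots,\nu_n$ are positive integers solving $\Sigma$, the same calculations show that $\theta$ is satisfied by
\[
e=\omega,\qquad x_i=\omega\nu_i,\qquad y_i=\omega+\nu_i.
\]

Now use Theorem \ref{express} to find an identity $I_\Sigma$ expressing $\neg\theta$. If $\Sigma$ has no solution, then $\neg\theta$ is always true and $I_\Sigma$ is valid. If it has one, then $I_\Sigma$ fails for the displayed values together with $w=\omega$.
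\end{proof}

\begin{theorem}\label{hard}
Let $\mathcal C$ be any class of ordinals which contains $[\omega,\omega^2)$ and is closed under exponentiation. Then, $\Eq(\mathcal C;\up)$ is $\Pi^0_1$-hard.
\end{theorem}

\begin{proof}
By Lemma \ref{reduction}, $I_\Sigma$ is valid in $\mathcal C$ if and only if $\Sigma$ has no solution in positive integers.
\end{proof}

This applies to $\On$, to every epsilon number, and to the class of infinite ordinals. A $\Pi^0_1$-hard set is not recursively enumerable, while the equational consequences of a recursively enumerable set of identities are. So none of these theories has a recursively enumerable axiomatization.

Theorem \ref{express} adds only one variable to a condition. To take advantage of this we use a result of Jones and Matiyasevich.

\begin{theorem}[\cite{JM}]\label{three}
For every recursively enumerable set $W\subseteq\omega$ there are expressions $R$ and $S$, built from natural numbers and the variables $a,x_1,x_2,x_3$ by addition, multiplication and the function $n\mapsto 2^n$, such that for all $a<\omega$,
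\[
a\in W\quad\Longleftrightarrow\quad\exists x_1,x_2,x_3<\omega\ \ R(a,x_1,x_2,x_3)=S(a,x_1,x_2,x_3).
\]
\end{theorem}

\begin{corollary}\label{five}
The set of identities in $\Eq(\On;\up)$ with at most five variables is $\Pi^0_1$-hard.
\end{corollary}

\begin{proof}
Apply Theorem \ref{three} to a $\Sigma^0_1$-complete set $W$, fix $a$, and let $z$ be a new variable. For each subexpression of $R$ or $S$ we can compute a polynomial in $x_1,x_2,x_3,z$ which has the same value whenever the $x_i$ are finite and $z=2$. Indeed, a natural number is a sum of empty monomials; sums present no difficulty; a product of two polynomials may be multiplied out, since all values involved are finite; and $2^A$ is replaced by the monomial $z^A$.

Let $R'$ and $S'$ be the resulting polynomials, and let $\theta$ be the condition
\[
z=1+1\ \wedge\ R'=S'\ \wedge\ \bigwedge_{i=1}^3 1+x_i=x_i+1.
\]
It is satisfiable in $\On$ exactly when $a\in W$. The identity expressing $\neg\theta$ uses only $x_1,x_2,x_3,z,w$, and is valid exactly when $a\not\in W$.
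\end{proof}

\section{Small counterexamples}\label{sec:upper}

Validity in $\On$ involves a quantifier over a proper class, so we still have to explain why it is a $\Pi^0_1$ property. The reason is that our three operations cannot distinguish epsilon numbers except by their order.

\begin{lemma}\label{collapse}
Every finite set $X$ of ordinals is contained in a set $H\supseteq\omega$ which is closed under $+,\cdot,\up$ and for which there is a strictly increasing function $\pi:H\to\varepsilon_\omega$ that preserves these operations and fixes the finite ordinals.
\end{lemma}

\begin{proof}
To each ordinal $\alpha$ we assign a finite set $E(\alpha)$ of epsilon numbers and a finite {\em rank}. We let $E(0)=\varnothing$ and $E(\eta)=\{\eta\}$ for an epsilon number $\eta$; these ordinals have rank $0$. For any other $\alpha$, the exponents $\xi_1,\ldots,\xi_k$ of its Cantor normal form are smaller than $\alpha$. We then put $E(\alpha)=\bigcup_iE(\xi_i)$, and let the rank of $\alpha$ exceed by one the greatest rank of an exponent.

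Let $\eta_0<\ldots<\eta_{m-1}$ enumerate $E=\bigcup_{\alpha\in X}E(\alpha)$, and set
\[
H=\{\alpha\mid E(\alpha)\subseteq E\}.
\]
An ordinal belongs to $H$ if and only if all of its exponents do. Define $\pi$ by recursion on rank, with $\pi(0)=0$, $\pi(\eta_i)=\varepsilon_i$ and
\begin{equation}\label{pi}
\pi(\omega^{\xi_1}n_1+\ldots+\omega^{\xi_k}n_k)=\omega^{\pi(\xi_1)}n_1+\ldots+\omega^{\pi(\xi_k)}n_k
\end{equation}
for Cantor normal forms of positive rank. Observe that (\ref{pi}) is also true in rank $0$, that $\pi$ fixes the finite ordinals, and that its values lie below $\varepsilon_\omega$.

Clearly $\pi$ is strictly increasing on the ordinals of rank $0$. Suppose that it is so on those of rank at most $r$. The ordinals of rank at most $r+1$ have exponents of rank at most $r$. For them, the right-hand side of (\ref{pi}) is therefore a Cantor normal form, and lexicographic comparisons of normal forms are preserved. By induction, $\pi$ is strictly increasing on $H$. In particular it sends infinite ordinals to infinite ordinals.

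It remains to go through the rules of Lemma \ref{rules}; the cases they omit, where an argument is $0$ or a base is $1$, are trivial. The rule for sums only compares exponents, so $H$ is closed under sums and $\pi$ preserves them. The rule for products also adds exponents, so the same follows for products. Finally, if $\beta=\omega\gamma+n\in H$, then the normal form of $\gamma$ is obtained from that of $\beta$ by deleting the constant term and lowering each remaining finite exponent by one. Hence $\gamma\in H$ and $\pi(\beta)=\omega\pi(\gamma)+n$. The rule for powers builds $\alpha^\beta$ from $\alpha$, $L\alpha$, $\omega$ and $\gamma$ by products and $\xi\mapsto\omega^\xi$. Thus $H$ is closed under powers and $\pi$ preserves them.
\end{proof}

\begin{corollary}\label{small}
An identity in $+,\cdot,\up$ which fails in $\On$ fails for some arguments below $\varepsilon_\omega$. If it fails for infinite arguments, then it fails for infinite arguments below $\varepsilon_\omega$.
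\end{corollary}

\begin{proof}
Apply Lemma \ref{collapse} to the set of arguments of a counterexample.
\end{proof}

We can now prove the first half of our main theorem.

\begin{proof}[Proof of Theorem \ref{main}.1]
Each ordinal below $\varepsilon_\omega$ has a finite notation, obtained by expanding exponents in Cantor normal form until we reach $0$ or some $\varepsilon_n$. These notations can be compared effectively, and by Lemma \ref{rules} the three operations are computable on them. By Corollary \ref{small}, we can thus enumerate the invalid identities by searching for counterexamples, and $\Eq(\On;\mathcal O)$ is $\Pi^0_1$. If $\up$ belongs to $\mathcal O$, it is $\Pi^0_1$-hard by Theorem \ref{hard}.
\end{proof}

The same argument shows that we also have $\Pi^0_1$-completeness for the class of infinite ordinals, and in Corollary \ref{five}.

\begin{corollary}
Let $T$ be a consistent, recursively axiomatized extension of {\sf ZF}. There is a valid identity of ordinal exponentiation whose validity is not provable in $T$.
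\end{corollary}

\begin{proof}
An invalid identity is refuted by a finite computation with notations below $\varepsilon_\omega$, which can be verified in {\sf ZF}. So the identities that $T$ proves to be valid form a recursively enumerable subset of $\Eq(\On;\up)$, and this subset must be proper.
\end{proof}

One might expect $\varepsilon_0$ to be enough in Corollary \ref{small}, as it is already closed under all of our operations. In fact, the bound $\varepsilon_\omega$ is optimal.

\begin{theorem}
We have that
\[
\Eq(\varepsilon_0;\up)\supsetneq\Eq(\varepsilon_1;\up)\supsetneq\Eq(\varepsilon_2;\up)\supsetneq\ldots,
\]
and $\Eq(\varepsilon_\xi;\up)=\Eq(\On;\up)$ if and only if $\xi\geq\omega$.
\end{theorem}

\begin{proof}
The weak inclusions hold because identities pass to substructures. For $n<\omega$, let $\Phi_n$ state that there are no $y,x_0,\ldots,x_n$ such that
\[
1+y=y,\qquad x_0<\ldots<x_n,\qquad y^{x_i}=x_i\ \text{ for all }i\leq n.
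\]
If $y$ is infinite and $y^x=x$, then $x\leq\omega^x\leq y^x=x$, so that $x$ is an epsilon number. There are only $n$ epsilon numbers below $\varepsilon_n$, and hence $\Phi_n$ holds in $\varepsilon_n$. It fails in $\varepsilon_{n+1}$, as witnessed by $y=\omega$ and $x_i=\varepsilon_i$. By Corollary \ref{universal}, some identity between exponential terms holds in $\varepsilon_n$ but not in $\varepsilon_{n+1}$, and thus not in $\On$.

For $\xi\geq\omega$, the required equality follows from Corollary \ref{small}.
\end{proof}

\section{Sums and products}\label{sec:poly}

The condition $\theta$ in Lemma \ref{reduction} does not mention exponentiation, so the universal theory of ordinal addition and multiplication is already undecidable. In this section we check that their identities are decidable, so that exponentiation is really needed in Theorem \ref{express}. All terms here are built from variables using $0,1,+$ and $\cdot$.

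Define the {\em profile} of an ordinal $\alpha>0$ to be the triple $(L\alpha,\,c_{L\alpha}(\alpha),\,c_0(\alpha))$, and give $0$ a profile of its own.

\begin{lemma}\label{local}
Let $t(x_1,\ldots,x_n)$ be a term with $k$ occurrences of variables, and let $\vec\alpha$ and $\xi$ be ordinals. There is a set $Z$ of at most $k$ pairs $(i,\delta)$ such that
\[
c_\xi(t(\vec\beta))=c_\xi(t(\vec\alpha))
\]
whenever each $\beta_i$ has the same profile as $\alpha_i$ and $c_\delta(\beta_i)=c_\delta(\alpha_i)$ for all $(i,\delta)\in Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{rules}, the profile of a sum or product is determined by the profiles of its two arguments. So if $\vec\beta$ and $\vec\alpha$ have the same profiles, then each subterm of $t$ has the same profile at $\vec\beta$ as at $\vec\alpha$.

We proceed by induction on $t$, for all $\xi$ at once. For a constant we take $Z=\varnothing$, and for $x_i$ we take $Z=\{(i,\xi)\}$. Let $t$ be $u+v$ or $uv$. Once $\xi$ and the profiles of $u$ and $v$ are fixed, Lemma \ref{rules} gives $c_\xi(t)$ as a fixed function of one fixed coefficient of $u$ and one of $v$; this is also true if $u$ or $v$ is zero. We take the union of the sets which the induction hypothesis provides for these two coefficients.
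\end{proof}

\begin{lemma}\label{short}
If an identity $s=t$ with $k$ occurrences of variables fails in $\On$, then it fails for arguments whose Cantor normal forms have at most $k+2$ terms.
\end{lemma}

\begin{proof}
Choose $\vec\alpha$ and $\xi$ with $c_\xi(s(\vec\alpha))\not=c_\xi(t(\vec\alpha))$, and let $Z$ be the union of the sets given by Lemma \ref{local} for $s$ and $t$. From each $\alpha_i$, delete all terms other than the leading term, the constant term and those with an exponent $\delta$ such that $(i,\delta)\in Z$. This changes neither $c_\xi(s)$ nor $c_\xi(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.2]
Let $s=t$ have $k$ occurrences of variables. By Lemma \ref{short}, it suffices to decide, for each choice of numbers $k_i\leq k+2$, whether there is a counterexample of the form
\[
x_i=\omega^{u_{i,1}}m_{i,1}+\ldots+\omega^{u_{i,k_i}}m_{i,k_i},
\]
where $u_{i,1}>\ldots>u_{i,k_i}$ are ordinals and the $m_{i,j}$ are positive integers.

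Treat the $u_{i,j}$ and $m_{i,j}$ as indeterminates, and evaluate $s$ and $t$ using Lemma \ref{rules}. Whenever a rule needs to compare two exponents, or to know whether an exponent is zero, we split into cases. In each of the finitely many resulting cases we obtain Cantor normal forms for $s$ and $t$. Their exponents are (possibly empty) sums of the $u_{i,j}$. Their coefficients are non-zero ordinary polynomials in the $m_{i,j}$ with natural coefficients, and so never vanish. Split further according to how the exponents of $s$ compare with those of $t$.

Each case is now described by a quantifier-free formula in the language $0,<,+$ which mentions only the $u_{i,j}$. We can decide whether it is satisfiable, since the first-order theory of $\langle\On,<,+\rangle$ is decidable \cite{ehrenfeucht,buchi}. A satisfiable case contains a counterexample exactly when the two lists of exponents differ, or two corresponding coefficients differ as polynomials. This can be checked by inspection.
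\end{proof}

\section{Faster operations}\label{sec:fast}

If addition and multiplication are available, then very little about exponentiation is needed for undecidability. Any monotone function which grows quickly enough on the natural numbers will serve.

\begin{theorem}\label{general}
Let $G$ be a binary operation on $\On$ such that
\begin{enumerate}
\item $G(\alpha,\beta)\leq G(\alpha,\beta')$ whenever $\beta\leq\beta'$, and
\item $0<G(\omega,n)\cdot\omega\leq G(\omega,n+1)$ whenever $1\leq n<\omega$.
\end{enumerate}
Then, $\Eq(\On;+,\cdot,G)$ is $\Pi^0_1$-hard.
\end{theorem}

\begin{proof}
Let $D\in\mathbb Z[x_1,\ldots,x_n]$ be non-zero, and write $D=D_+-D_-$, where $D_+$ and $D_-$ have natural coefficients. With a new variable $y$, consider the ordinary polynomials
\[
p=y+2yD_+D_-,\qquad q=yD_+^2+yD_-^2,
\]
so that $q-p=y(D^2-1)$. They are non-zero and have no constant term, so we may fix a way of writing each as a term in $+$ and $\cdot$. Define the terms
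\[
T=p+q+x_1+\ldots+x_n+y,\qquad P=p+TT,\qquad Q=q+TT.
\]
If some argument is infinite, then $T$ is infinite and $p,q\leq T$. Hence $TT$ absorbs both $p$ and $q$, and $P=Q$. If all arguments are finite, then so are $P$ and $Q$, and $Q-P=y(D^2-1)$.

We claim that the identity
\[
G(w,P)+G(w,Q)+G(w,Q)=G(w,Q)+G(w,P)+G(w,Q)
\]
is valid exactly when $D$ has no zero in the natural numbers. If it has none, then $P\leq Q$ under every assignment, and the identity holds by the first assumption and Lemma \ref{compare}.1. Otherwise, evaluate at a zero of $D$, with $y=1$ and $w=\omega$. Then $1\leq Q<\omega$ and $P=Q+1$, so the identity fails by the second assumption and Lemma \ref{compare}.2.
\end{proof}

The extended arithmetic of Doner and Tarski \cite{DT} consists of the operations $O_\gamma$ given by $\alpha\,O_0\,\beta=\alpha+\beta$ and, for $\gamma>0$,
\[
\alpha\,O_\gamma\,\beta=\sup\{(\alpha\,O_\gamma\,\eta)\,O_\zeta\,\alpha\mid \eta<\beta,\ \zeta<\gamma\}.
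\]
Here $O_1$ is multiplication, while $\alpha\,O_2\,\beta=\alpha^\beta$ for $\alpha\geq2$ and $\beta\geq1$.

\begin{corollary}
For every $\gamma\geq2$, $\Eq(\On;O_0,O_1,O_\gamma)$ is $\Pi^0_1$-hard.
\end{corollary}

\begin{proof}
Monotonicity in $\beta$ is immediate from the definition. Taking $\eta=\zeta=0$ gives $\omega\,O_\gamma\,n\geq\omega$ for $n\geq1$, and taking $\eta=n$, $\zeta=1$ gives $\omega\,O_\gamma\,(n+1)\geq(\omega\,O_\gamma\,n)\cdot\omega$. So Theorem \ref{general} applies.
\end{proof}

Together with Theorem \ref{main}.2, this shows that $\Eq(\On;O_0,\ldots,O_n)$ is decidable if and only if $n\leq1$.

\begin{corollary}\label{unary}
If $f:\On\to\On$ is strictly increasing and all of its values are powers of $\omega$, then $\Eq(\On;+,\cdot,f)$ is $\Pi^0_1$-hard.
\end{corollary}

\begin{proof}
Apply Theorem \ref{general} to $G(\alpha,\beta)=f(\beta)$.
\end{proof}

This covers $\xi\mapsto\omega^\xi$, $\xi\mapsto\varepsilon_\xi$ and all the other Veblen functions $\varphi_\alpha$ \cite{veblen}.

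\section*{Concluding remarks}

On the positive integers, the identities of exponentiation all follow from one law. On the ordinals, they can state whatever can be stated by a universal sentence of arithmetic, and no effective list of laws captures them.

Some boundaries remain to be located. We do not know the least number of variables for which $\Eq(\On;\up)$ is undecidable. Also, although Lemma \ref{reduction} avoids finite ordinals, it relies on the successor ordinals $\omega+n$ in order to multiply. Theorem \ref{express} applies equally well to the class of limit ordinals, but our reduction does not, and it would be interesting to know whether the exponential identities of this class are decidable.

\end{document}
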